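\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{{\cal F}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}
\begin{center}
{\bf SOLITONIC TEMPERATURES \\[1mm] OF SELF-SIMILAR ISING CHAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Partition functions of translationally invariant Ising chains have the form
of Hirota's $N$-soliton sums. The temperatures at which these sums solve a
nonlinear differential equation are studied. For the KdV chain, solved earlier
at $\beta=1$ and $\beta=2$, it is proved that such an equation, of any order
and degree and with any dispersion laws of power type, exists if and only if
$\beta=1/2,\,1$ or $2$. The free energy at the third temperature is expressed
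through theta-functions. For a general exchange the Boltzmann factor is shown to be
necessarily rational. The KP and BKP chains have exactly one solitonic
temperature when their parameter is not a root of unity.
\end{abstract}

\bigskip

{\bf 1. Introduction.}
Many models of statistical mechanics are solvable at isolated temperatures
only. Logarithmic gases are the standard example: their partition functions
become determinants or Pfaffians for a few values of the coupling \cite{Gaud}.
Usually an integrable equation stands behind such a value. The object of this
paper is the sum over subsets
\be\label{tau}
\tau_N=\sum_{S\subset\{1,\dots,N\}}W_S\prod_{i\in S}y_i,\qquad
W_S=\prod_{i<j,\ i,j\in S}f(k_j/k_i),\qquad k_i=q^{i-1},
\ee
where $0<q<1$. For $f(x)=(1-x)^2/(1+x)^2$ it is Hirota's $N$-soliton
tau-function of the KdV equation \cite{Hir} with a self-similar spectrum.

Loutsenko and Spiridonov \cite{LS1,LS} recognized in (\ref{tau}) the partition
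function of a long-range Ising chain and computed its free energy at the
inverse temperature $\beta=1$. A change of temperature raises $f$ to the power
$\beta$. They solved also the case $\beta=2$, using the BKP equation, and raised
in \cite[Sect.~10]{LS} the problem of finding integrable models for
other powers. Their later papers \cite{LS2,LS3,LSY} treat Coulomb plasmas,
a critical phenomenon at $q\to1$ and normal matrices, always at fixed
temperatures. Harnad, van de Leur and Orlov \cite{HLO} showed that multiple
sums and integrals with weights of this type are BKP tau-functions for
$\beta=1/2$ as well.

All these results exhibit equations. We prove here that the list is complete:
for any other $\beta>0$ the sums satisfy no differential equation at all.
This differs from the classical tests \cite{NZ,Hie} and their recent
developments \cite{Shi}, which start from bilinear equations and ask for
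$N$-soliton solutions. We fix only the phase shift, and leave free the order
and degree of the equation, the number of times and the dispersion laws.
The identities proposed by Sinclair \cite{Sin} for log-gases with square
couplings are of another kind, since they link systems with different fixed
numbers of particles.

The plan is as follows. The chains and the three results are described in the
next section. Section 3 gives the free energy at $\beta=1/2$.
In Section 4 the existence of an equation is reduced to a question on a Lie
algebra of vertex operators. This question is answered for a general
exchange in Section 5, and for the KdV chain in Sections 6 and 7.

\medskip

{\bf 2. Solitonic temperatures.}
Let $A(x)$ be holomorphic near the disk $|x|\le q$, with $A(0)=0$, and put
$A_{ij}=A(q^{|i-j|})$. Consider spins $\sigma_i=\pm1$ with the energy
$$
E=\sum_{1\le i<j\le N}J_{ij}\sigma_i\sigma_j-\sum_{i=1}^NH_i\sigma_i,
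\qquad J_{ij}=-\tfrac14A_{ij}.
$$
Labelling a configuration by the set $S$ of its up spins, one gets
\be\label{Z}
Z_N=\sum_\sigma e^{-\beta E}
=\exp\Bigl(\frac\beta4\sum_{i<j}A_{ij}-\beta\sum_iH_i\Bigr)\tau_N,\qquad
\ln y_i=2\beta H_i-\frac\beta2\sum_{j\ne i}A_{ij},
\ee
where $\tau_N$ is the sum (\ref{tau}) with
$$
f(x)=e^{\beta A(x)}=\exp\Bigl(-\sum_{n\ge1}a_nx^n/n\Bigr),\qquad \beta>0.
$$
The KdV, KP and BKP chains correspond, respectively, to
$$
e^{A}=\frac{(1-x)^2}{(1+x)^2},\qquad
\frac{(1-x)^2}{(1-bx)(1-x/b)},\qquad
\frac{(1-x)^2(1-bx)(1-x/b)}{(1+x)^2(1+bx)(1+x/b)},
$$
with $q<|b|\le1$. The times enter through the magnetic field,
$$
\ln y_i=\theta_i^{(0)}+t_1\omega_1(k_i)+\dots+t_s\omega_s(k_i).
$$
About the dispersion laws we assume only that $\omega_j(k)=k^{r_j}(1+o(1))$ for
$k\to0$, with distinct real $r_j$. Any linearly independent algebraic functions
take this form after a linear change of times.

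We call $\beta$ {\it solitonic} if, for some dispersion laws, there is a nonzero
polynomial in $\tau$ and its $t$-derivatives which vanishes on $\tau_N$
for all $N$ and all phases $\theta_i^{(0)}$. This covers Hirota equations, their
multilinear analogs, and all algebraic equations for
$u=-2\partial_{t_1}^2\ln\tau$. Coefficients depending on $t$ give nothing more,
because one can freeze $t$ and absorb it in the phases.

\smallskip
{\bf A.} {\it For the KdV chain with any $0<q<1$, the value $\beta>0$ is
solitonic if and only if $\beta=1/2$, $1$ or $2$.}

\smallskip
{\bf B.} {\it For an arbitrary exchange, $\beta$ can be solitonic only if $f$ is a
rational function with $f(1/x)=\pm f(x)$. Moreover, $f$ cannot have a multiple
pole $x_0$ such that $x_0$ is not a root of unity and $x_0^2,x_0^3,\dots$ are
neither zeros nor poles of $f$. In particular, if $b$ is not a root of unity,
$\beta=1$ is the only solitonic value for the KP and BKP chains.}

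\smallskip
{\bf C.} {\it For the KdV chain at $\beta=1/2$ in a homogeneous field $H$,
the free energy per site $F$ and the magnetization $m=-\partial_HF$ are}
\be\label{free}
-\beta F=\frac14\ln\frac{(q;q)_\infty}{(-q;q)_\infty}
+\frac1{2\pi}\int_0^{\pi/2}\ln\bigl(2\cosh2H+\rho(\nu)+\rho(\nu)^{-1}\bigr)d\nu,
\ee
$$
m=\frac4\pi\int_0^{\pi/2}\frac{\sinh2H\;d\nu}{2\cosh2H+\rho(\nu)+\rho(\nu)^{-1}},
\qquad
\rho(\nu)=\cot\frac\nu2\;\frac{\theta_2(\nu/2,q^{1/2})}{\theta_1(\nu/2,q^{1/2})}.
$$
Here $(x;q)_\infty=\prod_{n\ge0}(1-xq^n)$ and $\theta_{1,2}$ are the Jacobi theta-functions.

\smallskip
The existence parts of A and B are known. The sums with $\beta=1$ are solitons of
the equations which gave the chains their names \cite{Hir,DJKM}. The BKP equation
$$
(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)\,\tau\cdot\tau=0
$$
has $N$-soliton solutions \cite{DJKM} with the phases $\sum_{n=1,3,5}(k_i^n+l_i^n)t_n$
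and the pair factors
$$
\frac{(k_i-k_j)(l_i-l_j)(k_i-l_j)(l_i-k_j)}{(k_i+k_j)(l_i+l_j)(k_i+l_j)(l_i+k_j)}.
$$
The choice $l_i=k_i$ gives the KdV chain at $\beta=2$. The limit $l_i\to0$,
$l_i/l_{i+1}\to0$ gives it at $\beta=1/2$.

For real $A$ and $\omega_j$ the restriction to polynomial equations is immaterial.
The polynomial relations among the derivatives of $\tau_N$ up to a given order
form a prime ideal, which decreases with $N$ (let $y_{N+1}\to0$).
Chains of prime ideals in a polynomial ring have bounded length. Hence for a
non-solitonic $\beta$ this ideal is zero for large $N$. By the Jacobian
criterion the values of the derivatives then cover an open set as the phases
vary, so that analytic equations are excluded too.

\medskip

{\bf 3. The third temperature.}
The calculation is in the spirit of Gaudin's treatment of the lattice log-gas
\cite{Gaud}. Let $\beta=1/2$ and $\kappa=(q;q)_\infty/(-q;q)_\infty$.
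By (\ref{Z}), $\sum_i|\ln y_i-\ln y|$ is bounded in $N$ for $y=e^H/\kappa$, and
$\sum_{i<j}A_{ij}=2N\ln\kappa+O(1)$. So we may put all $y_i=y$ and write
\be\label{F0}
-\beta F=\tfrac14\ln\kappa-\tfrac12H+\lim_{N\to\infty}N^{-1}\ln\tau_N.
\ee
Since $\tau_N$ grows with $N$, it suffices to take $N$ odd. Split
$\tau_N=\tau^{e}+\tau^{o}$ according to the parity of $|S|$.

Put $T_{ij}=(k_i-k_j)/(k_i+k_j)$. Schur's identity \cite[III.8]{Mac} states that
$W_S=\Pf T_S$ for even $|S|$, where $T_S$ is the principal submatrix. For odd $|S|$ it holds after
adding the index $N+1$ with $k_{N+1}=0$. Further, let
$B_{ij}=(-1)^{j-i+1}{\rm sgn}(j-i)$. The expansion of the Pfaffian of a sum
\cite{Ste} gives $\Pf(B+Y)=\sum_{|S|\ {\rm even}}\Pf Y_S$ for any skew matrix $Y$
of even order. Take the order $N+1$, with $Y_{ij}=y^2T_{ij}$ for $i,j\le N$
and $Y_{i,N+1}=cy$. Then $\Pf(B+Y)=\tau^e+c\tau^o$, and expansion along the last column yields
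$$
\tau^e=\sum_{i=1}^N\pi_i,\qquad \tau^o=y\sum_{i=1}^N(-1)^{i-1}\pi_i .
$$
Here $\pi_i$ is the Pfaffian of the $N\times N$ matrix $M=B+y^2T$ without its $i$-th row and column.

For a skew matrix of odd order, the minor obtained by deleting row $i$ and
column $j$ equals $\pi_i\pi_j$. Let $L_\pm$ be the $N\times(N-1)$ matrices with
the columns $e_i\pm e_{i+1}$. Their minors without row $i$ are $(\pm1)^{N-i}$.
The Cauchy--Binet formula gives therefore $\tau^e\tau^o=y\det(L_+^TML_-)$.
As $M_{ij}=M(j-i)$, the last matrix has the entries $M(j-i-1)-M(j-i+1)$.
Its order is even, so the common sign can be changed, and we get the exact relation
\be\label{toep}
\tau^e\tau^o=y\,\det\bigl(s_{j-i}\bigr)_{i,j=1}^{N-1},\qquad s_n=M(n+1)-M(n-1).
\ee
The symbol of this Toeplitz determinant is
$$
s(\nu)=\sum_ns_ne^{in\nu}=4\sin^2\frac\nu2+
2y^2\sin\nu\Bigl(\cot\frac\nu2-4\sum_{n\ge1}\frac{q^n\sin n\nu}{1+q^n}\Bigr).
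$$
A special case of Ramanujan's ${}_1\psi_1$ sum \cite{GR} reads
$$
\frac{1+x}{1-x}-2\sum_{n\ge1}\frac{q^n(x^n-x^{-n})}{1+q^n}
=\kappa^2\,\frac{1+x}{1-x}\,
\frac{(-qx;q)_\infty(-q/x;q)_\infty}{(qx;q)_\infty(q/x;q)_\infty}.
$$
For $x=e^{i\nu}$ it shows that
$$
s(\nu)=4\sin^2\frac\nu2\,\bigl(1+e^{2H}\rho(\nu)\bigr),\qquad
\rho(\nu)=\cot^2\frac\nu2\,
\left|\frac{(-qe^{i\nu};q)_\infty}{(qe^{i\nu};q)_\infty}\right|^2,
$$
which is the product form of the function $\rho$ in C.

The symbol is continuous and strictly positive. By Szeg\H o's theorem \cite{GS},
$N^{-1}\ln(\tau^e\tau^o)$ tends to the mean value of $\ln s$.
Removal of a point from $S$ does not decrease $W_S$. Hence $\tau^o\le Ny\,\tau^e$
and $\tau^e\le1+Ny\,\tau^o\le(y^{-1}+Ny)\tau^o$, so both parts have the
growth rate of $\tau_N$. The mean value of $\ln(4\sin^2(\nu/2))$ is zero, and we find
$$
\lim_{N\to\infty}\frac{\ln\tau_N}N=\frac1{2\pi}\int_0^\pi\ln\bigl(1+e^{2H}\rho(\nu)\bigr)d\nu .
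$$
Substitution in (\ref{F0}) and the symmetry $\rho(\pi-\nu)=1/\rho(\nu)$ give
(\ref{free}), and differentiation gives $m$. This proves C. For $q\to0$ the right side of
(\ref{free}) becomes $\ln(2\cosh(H/2))$, the value for free spins.

\medskip

{\bf 4. Equations and vertex operators.}
Let $\F$ be the ring of complex polynomials in the variables $p_r$, $r\in\mathbb R$,
and let $\partial_r=\partial/\partial p_r$. Put $p_r(S)=\sum_{i\in S}k_i^r$.
For pure power dispersion laws, a derivative of $\tau_N$ results from inserting
a monomial in the $p_r(S)$ into (\ref{tau}). We denote the insertion of $P\in\F$ by the symbol $[P]$,
which is linear in $P$. Differential polynomials are then elements $Q$ of the symmetric
algebra ${\rm Sym}\,\F$.

Call $k=(k_1,\dots,k_N)$ admissible if $0<k_{j+1}\le qk_j$ for all $j$. For such $k$ let
$R_N(Q;k)$ be the coefficient of $y_1\cdots y_N$ in $Q$, that is,
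\be\label{R}
R_N([P_1]\cdots[P_m];k)=\sum_{S_1\sqcup\dots\sqcup S_m=\{1,\dots,N\}}\
\prod_{c=1}^mW_{S_c}P_c(p(S_c)).
\ee
Let $\Nn$ be the space of all $Q$ with $R_N(Q;k)=0$ for every $N\ge0$ and every admissible $k$.

{\it If $\beta$ is solitonic, then $\Nn\neq0$.}
Indeed, give $\partial/\partial t_j$ the weight $r_j$, and let $Q\ne0$ be the part of
the equation having the lowest total weight. Take the coefficient of
$y_{L+n_1}\cdots y_{L+n_N}$ in the equation and let $L\to\infty$. The leading term
gives $R_N(Q;k)=0$ for $k_j=q^{n_j-1}$, with any integers $n_1<\dots<n_N$.
So $R_N$ vanishes when $k_1$ and the ratios $k_{j+1}/k_j$ run independently
through $q,q^2,\dots$. In each of these variables $R_N$ is a finite sum
of real powers multiplied by convergent power series. Such a function cannot vanish on a
sequence tending to zero unless it is zero. Treating the variables in turn, we get $Q\in\Nn$.

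It is a classical idea to describe soliton equations by the action of a Lie algebra of vertex
operators \cite{DJKM,KW}. We use it in the opposite direction.
A linear operator $X$ on $\F$ defines a derivation $\hat X$ of ${\rm Sym}\,\F$ by
$\hat X[P]=[XP]$. The operators with $\hat X\Nn\subset\Nn$ form a Lie algebra $\g$.
Each $Q$ involves only finitely many $P$. Hence $\g$ is {\it closed}: it contains any operator
which agrees on each finite-dimensional subspace with some element of $\g$.
We shall use the following criterion.
\be\label{crit}
\parbox{0.85\textwidth}{\it If for every nonzero $P\in\F$ there is $X\in\g$ with
$(XP)(0)\ne0$, then $\Nn=0$.}
\ee
To prove it, regard $Q$ as a function of the symbols $[P]$, and let $\varepsilon$ be the
point $[P]=P(0)$. All elements of $\Nn$ vanish there, since $Q(\varepsilon)=R_0(Q)$.
Suppose that $\Nn\ne0$, and take a nonzero $Q\in\Nn$ whose zero at $\varepsilon$ has the least order $d\ge1$.
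Write it as a polynomial in $[P_1],\dots,[P_s]$ with linearly independent $P_i$. Then
$\hat XQ=\sum_i[XP_i]\,\partial Q/\partial[P_i]$. By assumption the vectors
$((XP_i)(0))_{i}$, $X\in\g$, fill $\mathbb C^s$. Choose one of them along which
the lowest Taylor form of $Q$ at $\varepsilon$ has a nonzero derivative. Then $\hat XQ\in\Nn$ has
a zero of order exactly $d-1$, a contradiction.

Elements of $\g$ come from adding solitons. Define
$$
E(z_1,\dots,z_l)=\exp\Bigl(-\sum_{n\ge1}\frac{a_np_n}{n}\sum_{j=1}^lz_j^{-n}\Bigr)
\exp\Bigl(\sum_{r}\sum_{j=1}^lz_j^{r}\,\partial_r\Bigr),\qquad V(z)=E(z).
$$
These are series in real powers of the $z_j$. Their coefficients, called modes below,
are operators on $\F$. The value of $E(z_1,\dots,z_l)P$ at $p(S)$ is
$P(p(S\cup\{z_1,\dots,z_l\}))$ multiplied by $\prod_j\prod_{i\in S}f(k_i/z_j)$.
Add $l$ solitons $z_j$, larger than $k_1$, to (\ref{R}). Group the terms by the partition
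$\pi$ of $\{1,\dots,l\}$ which records which of them fall into the same set $S_c$.
For $Q\in\Nn$ this gives
\be\label{part}
\sum_\pi G_\pi(z_1,\dots,z_l)\prod_{i<j,\ i\sim_\pi j}f(z_j/z_i)=0 .
\ee
Every $G_\pi$ is holomorphic in the variables $\ln z_j$ for $|z_j|>k_1/q$. The term of the
partition with one block is the convergent series
$$
G(z_1,\dots,z_l)=R_N\bigl(\hat E(z_1,\dots,z_l)Q;k\bigr).
$$
If $G$ vanishes for all $Q\in\Nn$, $N$ and $k$, then the modes of $E$ lie in $\g$, by
uniqueness of the expansion. The same applies to each Taylor coefficient of $G$ in
the variables $\ln(z_j/z)$, expanded in powers of a common scale $z$.
For $l=1$ equation (\ref{part}) says that $G=0$. Thus {\it the modes of $V(z)$ lie in $\g$.}

\medskip

{\bf 5. General exchange.}
Suppose that the modes of $E(z)=E(z_1,\dots,z_l)$ lie in $\g$. One has
$$
V(w)E(z)=E(z,w)\prod_jf(w/z_j),\qquad E(z)V(w)=E(z,w)\prod_jf(z_j/w).
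$$
Apply $\hat V(w)\hat E(z)$ and $\hat E(z)\hat V(w)$ to $Q\in\Nn$ and take $R_N$. The results are
$$
G(z,w)\prod_jf(w/z_j)+G'(z,w)=0,\qquad G(z,w)\prod_jf(z_j/w)+G'(z,w)=0,
$$
valid for $|w|<q|z_j|$ and for $|z_j|<q|w|$, respectively. The function $G'$
collects the terms in which $V$ and $E$ act on different factors of $Q$. It is the same in both
equalities, and it is holomorphic in the same connected domain as $G$.

If $G\not\equiv0$, both products are restrictions of the meromorphic function $-G'/G$.
Vary $z_1$, keeping the other variables large and generic. This continues $f$
meromorphically to arbitrarily large disks. The equality of the two products now
gives $f(1/x)=cf(x)$ with $c^l=1$, and applying this relation twice gives $c^2=1$.
In particular $f$ is meromorphic at infinity, and so rational. Induction on $l$ leads to two conclusions.

\smallskip
(i) {\it The modes of $E(z_1,z_2)$ lie in $\g$ unless $f$ is rational with $f(1/x)=f(x)$.}

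(ii) {\it The modes of all $E(z_1,\dots,z_l)$ lie in $\g$ unless $f$ is rational with $f(1/x)=\pm f(x)$.}

\smallskip
Next let $f$ be rational, with a pole $x_0$ of order $\mu\ge2$ of the kind described in B. Put
\be\label{cluster}
z_j=z\,e^{\lambda_j+u_j},\qquad \lambda_j=j\ln x_0+2\pi i\,n_j,\qquad n_j\in\mathbb Z,
\ee
with $z$ large and $u_j$ small, and continue (\ref{part}) to this region. The factor
$f(z_{j+1}/z_j)$ equals $(u_{j+1}-u_j)^{-\mu}$ times a holomorphic function without zeros.
All other factors $f(z_j/z_i)$ are holomorphic and nonzero. A partition with more than one block
separates some neighbours $j$ and $j+1$. Multiplying (\ref{part}) by $\prod_j(u_{j+1}-u_j)^\mu$,
we see that $G$ lies in the ideal generated by the $(u_{j+1}-u_j)^2$.
Now set $u_j=0$ for odd $j$. Then $G$ lies in the ideal generated by $u_2^2,u_4^2,\dots$. Hence:

\smallskip
(iii) {\it For any set $I$ of even indices, the coefficient of $\prod_{j\in I}u_j$
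in $E(z_1,\dots,z_l)$ has its modes in $\g$.}

\smallskip
If $f$ is not a rational function with $f(1/x)=\pm f(x)$, then (iii) holds as well, by (ii),
with $x_0=2$ in (\ref{cluster}). To prove both general claims in B, it remains to deduce $\Nn=0$ from (iii).

Let $(XP)(0)=0$ for all $X\in\g$. The value of $E(z_1,\dots,z_l)P$ at zero
is the value of $P$ at $p_r=\sum_jz_j^r$. Take $z=1$. Modulo the $u_j^2$ this point is
$$
p_r=p_r^*+\sum_{j\ {\rm even}}u_j\,re^{r\lambda_j},\qquad p_r^*=\sum_{j=1}^le^{r\lambda_j},\qquad p_0^*=l.
$$
Let $r$ run over the nonzero exponents present in $P$, and put $v_j=(re^{r\lambda_j})_r$.
By (iii), every mixed derivative of $P$ along vectors $v_j$ with distinct even $j$ vanishes at $p^*$.

Consider the functions $(j,n)\mapsto\exp\bigl(r(j\ln x_0+2\pi in)\bigr)$, where $j$ is even and exceeds
a given bound, and $n\in\mathbb Z$. They are distinct characters. Indeed, equality for $r$ and $r'$ requires
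$r-r'\in\mathbb Z$ and $x_0^{2(r-r')}=1$, while $x_0$ is not a root of unity.
Distinct characters are linearly independent. So we can always choose a new index $j$ and an
integer $n_j$ for which $v_j$ lies outside a given proper subspace. For all large $l$ we obtain in this
way $\deg P$ disjoint groups of vectors $v_j$, each of which spans the whole space.
Therefore all derivatives of $P$ in the variables $p_r$, $r\neq0$, vanish at $p^*$, together with $P$ itself.
This means that $P$ vanishes on the hyperplane $p_0=l$. As $l$ is any large integer, $P=0$,
and (\ref{crit}) gives $\Nn=0$.

For the KP and BKP chains take $x_0=b$ and $x_0=-b$, respectively. If $b$ is not a root of unity,
$x_0$ is a simple pole of $e^A$, and its higher powers are neither zeros nor poles.
For non-integer $\beta$ it is a branch point of $f$, and for integer $\beta\ge2$ it is a multiple pole.
This completes the proof of B.

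\medskip

{\bf 6. Dispersion laws of the KdV chain.}
From now on $f(x)=((1-x)/(1+x))^{2\beta}$, so that $a_n=a\equiv4\beta$ for odd $n$ and $a_n=0$
for even $n$. Statement B leaves the integer and half-integer values of $\beta$ undecided,
because the only pole is $x=-1$. Introduce the oscillators
$$
\phi_n=n\partial_n,\qquad\phi_{-n}=ap_n-n\partial_{-n}\qquad(n=1,3,5,\dots),\qquad
[\phi_n,\phi_m]=an\,\delta_{n+m,0}.
$$
Colons denote the normal order, with positive indices on the right. Then
$$
V(z)=V_o(z)\,e^{\eta(z)},\qquad V_o(z)=\no{\exp\sum_{n\ {\rm odd}}\frac{\phi_nz^n}n},\qquad
\eta(z)=\sum_{r\notin2\mathbb Z+1}z^r\partial_r,
$$
and $\eta$ commutes with all $\phi_n$. Put $\phi(z)=\sum_n\phi_nz^n$, and let a prime mean $z\,d/dz$.
For $z_1=ze^{h/2}$ and $z_2=e^{i\pi}ze^{-h/2}$ we have
\be\label{pair}
E(z_1,z_2)=\no{\exp\Bigl(h\phi(z)+\frac{h^3}{24}\phi''(z)+O(h^5)\Bigr)}\;e^{\eta(z_1)+\eta(z_2)}.
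\ee

{\it The coefficient of $h^j$ in $(\ref{pair})$ has its modes in $\g$ for all $j$ if $\beta$ is
not an integer, and for $j<2\beta$ if it is.}
The first case follows from (i), since $f$ is then either irrational or satisfies $f(1/x)=-f(x)$.
In the second case $f(z_2/z_1)$ has a pole of order $2\beta$ at $h=0$, and (\ref{part}) with $l=2$ gives $G=O(h^{2\beta})$.

Let $\F_o\subset\F$ consist of the polynomials in the $p_r$ with odd integer $r$ of either sign.
We show that other dispersion laws are of no help:
{\it if $\Nn\ne0$, then $\Nn_o=\Nn\cap{\rm Sym}\,\F_o\neq0$.}

The order $j=1$ is available for every $\beta>0$. It is
$$
K(z)=U(z)\bigl(\phi(z)+\eta_1(z)\bigr),\qquad
U(z)=\exp\sum_{r\notin2\mathbb Z+1}(1+e^{i\pi r})z^r\partial_r,
$$
where $\eta_1$ is linear in the same $\partial_r$. A subscript $c$ will denote the coefficient of $z^c$.
Both $U$ and $\eta_1$ commute with $V$, and $[\phi_n,V(w)]=-aw^{-n}V(w)$. Hence
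$$
[K_c,V(w)]=-a\sum_{n\ {\rm odd}}U_{c-n}\,w^{-n}V(w).
$$
The constant term $1$ of $U$ contributes either zero or a multiple of $w^{-c}V(w)$. So $\g$ contains the modes of
$$
Y(w)=\sum_{n\ {\rm odd}}(U-1)_{c-n}\,w^{-n}V(w).
$$
Grade $\F$ and ${\rm Sym}\,\F$ by the total degree in the variables $p_r$, $r\notin2\mathbb Z+1$.
The operator $Y(w)$ lowers this degree. Its part lowering the degree by exactly one is
$$
V_o(w)\xi(w),\qquad\xi(w)=\sum(1+e^{i\pi r})\,w^{r-c}\partial_r,
$$
where the sum is over $r\notin2\mathbb Z+1$ with $c-r$ an odd integer.

Take a nonzero $Q\in\Nn$ of least degree, and suppose that this degree is positive.
Some $p_r$ with $r\notin2\mathbb Z+1$ occurs in the top part of $Q$. Represent a component of the top part
containing $p_r$ by a symmetric tensor $\Phi\in\F^{\otimes m}$, and choose $c=r+1$. Minimality forces $\hat Y(w)Q=0$, whence
$$
\sum_{i=1}^m\bigl(V_o(w)\xi(w)\bigr)^{(i)}\Phi=0,
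$$
the superscript indicating the tensor factor. Apply $\partial_n^{(1)}$, where $n$ is a positive odd
integer for which $p_n$ is absent from $\Phi$. Only the term $i=1$ survives, and it is multiplied by $-aw^{-n}/n$.
So $(V_o(w)\xi(w))^{(1)}\Phi=0$. The operator $V_o(w)$ is a shift of variables followed by multiplication by an
invertible series, and hence $\xi(w)^{(1)}\Phi=0$. Separating powers of $w$ and using $1+e^{i\pi r}\ne0$, we get
$\partial_r^{(1)}\Phi=0$. By symmetry $\Phi$ does not contain $p_r$, a contradiction. Thus $Q\in\Nn_o$.

\medskip

{\bf 7. The three exceptional values.}
We now work on $\F_o$, where $\eta=0$. Let $\g_o$ be the Lie algebra of operators on $\F_o$
whose derivations preserve $\Nn_o$. It is closed, and the criterion (\ref{crit}) holds for it with the same proof.
Let $\beta\ne1,2$. Then the orders $j\le4$ in (\ref{pair}) are all available:
$$
1+h\phi+\frac{h^2}2\no{\phi^2}+h^3\Bigl(\frac16\no{\phi^3}+\frac1{24}\phi''\Bigr)
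+\frac{h^4}{24}\no{\phi^4+\phi\phi''}+\dots
$$
Write $(\phi^j)_m$ for the coefficient of $z^m$ in $\no{\phi(z)^j}$, and put
$I_j=\sum_{n>0}n^j\phi_{-n}\phi_n$. We conclude that $\g_o$ contains
\be\label{list}
1,\qquad\phi_m,\qquad(\phi^2)_m,\qquad(\phi^3)_m,\qquad(\phi^4)_0+2I_2,
\ee
and in particular $I_0=(\phi^2)_0/2$. That the fields of weights two and four should be decisive
is suggested by the theory of the orbifold vertex algebra $M(1)^+$ \cite{DN}, but we need no results from it.

A second quartic operator arises as a commutator. The contraction of $\phi(z)$ with $\phi(w)$ is
$\Delta(z/w)$, where
$$
\Delta(x)=a\sum_{n=1,3,\dots}nx^n,\qquad\Delta(x)^2=\frac{a^2}{12}\sum_{n=2,4,\dots}(n^3+2n)x^n .
$$
By Wick's theorem, up to a scalar series,
\begin{align*}
\bigl[\no{\phi(z)^3},\no{\phi(w)^3}\bigr]&=9a\sum_{n\ {\rm odd}}n(z/w)^n\no{\phi(z)^2\phi(w)^2}\\
&\quad+\frac{3a^2}2\sum_{n\ {\rm even}}(n^3+2n)(z/w)^n\no{\phi(z)\phi(w)},
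\end{align*}
with $n$ of both signs. In the coefficient of $z/w$ put $n=1-l$. The first sum contains
$\no{(\phi^2)_l(\phi^2)_{-l}}$ and the second contains $\no{\phi_l\phi_{-l}}$, so only the parts of the weights even in $l$ remain.
These are $1$ and $3+3l^2$. Consequently,
\be\label{comm}
\bigl[(\phi^3)_1,(\phi^3)_{-1}\bigr]=9a\bigl((\phi^4)_0+aI_2\bigr)+9a^2I_0+{\rm const}.
\ee
Comparison with (\ref{list}) shows that $(a-2)I_2\in\g_o$. So {\it $I_2\in\g_o$ unless $\beta=1/2$.}
All three exceptions are now visible. For $\beta=1$ and $\beta=2$ the pole is too weak to supply the
fourth order, and for $\beta=1/2$ the two quartic operators are proportional.

Let $\beta\ne1/2,1,2$. We show that $\g_o$ contains every product of oscillators.
Suppose that $D$ and $X=\sum_\gamma X_\gamma$ lie in $\g_o$, that $[D,X_\gamma]=\gamma X_\gamma$, and that each
polynomial is annihilated by all but finitely many $X_\gamma$. Then each $X_\gamma$ lies in $\g_o$.
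Indeed, on a finite-dimensional subspace it agrees with an interpolation polynomial in ${\rm ad}\,D$
applied to $X$, and $\g_o$ is closed.

We have $[I_2,\phi_n]=-an^3\phi_n$. When $n+m\ne0$, the numbers $n+m$ and $n^3+m^3$ determine the pair $\{n,m\}$.
Splitting $(\phi^2)_{n+m}$ with $D=I_2$, we get $\phi_n\phi_m\in\g_o$ for $n+m\ne0$. The relation
$$
[\phi_n^2,\phi_{-n}^2]=4an\,\phi_{-n}\phi_n+2a^2n^2
$$
gives the remaining quadratic products. Now split $(\phi^3)_{n+m-s}$ successively by the operators
$\phi_{-j}\phi_j$ with $j=s,|n|,|m|$. For $n+m\ne0$ and odd $s>|n|,|m|$, their eigenvalues single out one monomial, and so
$\phi_{-s}\phi_n\phi_m\in\g_o$.

Assume that all products of at most $d\ge2$ oscillators lie in $\g_o$. Up to shorter products, any product of
$d+1$ oscillators has the form $X\phi_n\phi_m$, where $X$ has $d-1$ factors and $n+m\ne0$. For large odd $s$ the algebra $\g_o$ contains
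$$
[\phi_sX,\ \phi_{-s}\phi_n\phi_m]=as\,X\phi_n\phi_m+\phi_{-s}\,[X,\phi_n\phi_m]\,\phi_s .
$$
The last term annihilates all polynomials not containing $p_s$. Since $s$ is arbitrarily large and $\g_o$ is
closed, $X\phi_n\phi_m\in\g_o$. This completes the induction.

Finally, for positive odd $n_i$ and $m_j$, the value of
$\phi_{-n_1}\cdots\phi_{-n_k}\phi_{m_1}\cdots\phi_{m_l}P$ at zero is a nonzero multiple of
the derivative $\partial_{-n_1}\cdots\partial_{-n_k}\partial_{m_1}\cdots\partial_{m_l}P$ at zero.
For $P\ne0$ one of these derivatives is nonzero. The criterion (\ref{crit}) gives $\Nn_o=0$, and then $\Nn=0$ by Section 6.
So $\beta$ is not solitonic, and A is proved.

\medskip

{\bf 8. Conclusions.}
The search for differential equations with powers of the KdV phase shift, proposed in \cite{LS}, has a
finite answer. No integer power $n\ge3$ can occur, and exactly one value has to be added to the two solved there.
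With (\ref{free}), the free energy of the KdV chain is known at all of its solitonic temperatures.

We have not computed the free energy at the other temperatures, and our results do not exclude its calculation
by methods of a different nature. They concern differential equations for one tau-function;
difference equations and coupled systems were not considered. For the KP and BKP chains there remain the roots of unity $b$,
apart from those which reduce to the KdV chain ($b=-1$ for KP and $b=1,\pm i$ for BKP).
They belong to a wider problem, that of listing all solitonic exchange functions. By B this is a problem about rational
functions, and the exceptional hierarchies of \cite{KW} suggest that root systems will enter its solution.

\begin{thebibliography}{99}

\bibitem{Gaud} M. Gaudin, Une famille \`a un param\`etre d'ensembles unitaires,
Nucl. Phys. {\bf 85} (1966) 545; Gaz coulombien discret \`a une dimension,
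J. Physique {\bf 34} (1973) 511.

\bibitem{Hir} R. Hirota, Exact solution of the Korteweg--de Vries equation for
multiple collisions of solitons, Phys. Rev. Lett. {\bf 27} (1971) 1192.

\bibitem{LS1} I. Loutsenko and V. Spiridonov, Self-similar potentials and Ising models,
Pis'ma v ZhETF {\bf 66} (1997) 747; Spectral self-similarity, one-dimensional Ising chains
and random matrices, Nucl. Phys. B {\bf 538} (1999) 731.

\bibitem{LS} I. Loutsenko and V. Spiridonov, Self-similarity in spectral problems and
$q$-special functions, arXiv:solv-int/9909022.

\bibitem{LS2} I. Loutsenko and V. Spiridonov, Soliton solutions of integrable hierarchies
and Coulomb plasmas, J. Stat. Phys. {\bf 99} (2000) 751.

\bibitem{LS3} I. Loutsenko and V. Spiridonov, A critical phenomenon in solitonic Ising chains,
SIGMA {\bf 3} (2007) 059.

\bibitem{LSY} I. Loutsenko, V. Spiridonov and O. Yermolayeva, Solitons and normal random
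matrices, arXiv:2309.09016.

\bibitem{HLO} J. Harnad, J.W. van de Leur and A.Yu. Orlov, Multiple sums and integrals as
neutral BKP tau functions, arXiv:1101.4216.

\bibitem{NZ} A.C. Newell and Y. Zeng, The Hirota conditions, J. Math. Phys. {\bf 27} (1986) 2016.

\bibitem{Hie} J. Hietarinta, A search for bilinear equations passing Hirota's three-soliton
condition. I, J. Math. Phys. {\bf 28} (1987) 1732.

\bibitem{Shi} Shi Zhenhua, Multiplicity and parity in Hirota's $N$-soliton conditions:
the bilinear families $L(D_x^3+\Lambda)^{2n+1}$, arXiv:2611.04953.

\bibitem{Sin} C.D. Sinclair, Exact solvability via the KP hierarchy for $\beta=L^2$ random matrix
ensembles, arXiv:2601.01304; The Hirota identity for hyperpfaffian $\tau$-functions in
charge-$L$ ensembles, arXiv:2603.25866.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton
equations, in: Nonlinear Integrable Systems, World Scientific, 1983;
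Physica D {\bf 4} (1982) 343.

\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford, 1995.

\bibitem{Ste} J.R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions,
Adv. Math. {\bf 83} (1990) 96.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, Cambridge, 1990.

\bibitem{GS} U. Grenander and G. Szeg\H o, Toeplitz Forms and Their Applications,
University of California Press, 1958.

\bibitem{KW} V.G. Kac and M. Wakimoto, Exceptional hierarchies of soliton equations,
Proc. Sympos. Pure Math. {\bf 49} (1989) 191.

\bibitem{DN} C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex
operator algebra $M(1)^+$, J. Algebra {\bf 216} (1999) 384.

\end{thebibliography}
\end{document}
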